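\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\qed}{$\;\;\;\Box$}
\newenvironment{proof}[1][Proof]{\par\smallbreak\noindent{\bf #1.~}}
{\unskip\nobreak\hfill\qed\par\medbreak}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\M}{{\cal M}}
\newcommand{\U}{{\cal U}}
\newcommand{\HH}{{\cal H}}
\newcommand{\PP}{{\cal P}}
\renewcommand{\d}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\diag}{\mathop{\rm diag}}

\title{Exact Smoothing Criteria for First-Order Hyperbolic Systems
with Nonlinear Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
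We study continuous solutions of nonautonomous linear first-order hyperbolic systems in a strip, with nonlinear and possibly nonlocal boundary conditions. A solution is smoothing if, for every $m$, it is of class $C^m$ from some time on. We linearize the boundary conditions along the solution and discard the couplings between different speeds. If the resulting problem dies out in finite time from every initial time, then the solution is smoothing. The converse holds for stably smoothing solutions. For boundary conditions that are linear or analytic in the unknown, the condition characterizes the problems whose solutions, from all initial times, are smoothing. The speeds may coincide or cross. For strictly hyperbolic systems and one fixed initial time, we give an exact criterion for each order of smoothness and each moment of time. With classical boundary conditions, crossings of any kind are allowed.
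\end{abstract}

\section{Introduction}

On the whole line, a linear hyperbolic system keeps the singularities of its initial data forever. On a bounded interval they can leave through the boundary, and a solution may gain derivatives as time goes on. Two mechanisms compete: a reflection returns a singularity at full strength, while a passage through a lower order term weakens it. The resulting smoothing effect was described for autonomous linear problems in \cite{Elt,LavLyu}, and for nonautonomous problems with nonlinear boundary conditions by Kmit \cite{Km}. Our aim is to replace the conditions of \cite{Km} by conditions that are both necessary and sufficient.

For $0\le s<T$, let $\Pi_s=[0,1]\times[s,\infty)$ and $\Pi_s^T=[0,1]\times[s,T]$. In $\Pi_s$ we consider the problem
\begin{eqnarray}
&&(\d_t+\Lambda(x,t)\d_x+A(x,t))u=g(x,t),\label{sys}\\
&&u(x,s)=\vphi(x),\label{init}\\
&&u^{in}(t)=h(t,v(t)),\qquad v(t)=u^{out}(t).\label{bc}
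\end{eqnarray}
Here $u$ is a real $n$-vector, $\Lambda=\diag(\la_1,\dots,\la_n)$, and $A=(a_{ij})$. The data $\Lambda$, $A$, $g$, and $h=h(t,z)$ are $C^\infty$ for $t\ge0$, while $\vphi$ is only continuous. We always suppose that
\begin{equation}\label{sign}
\la_i<0\ \mbox{ for } i\le k,\qquad \la_i>0\ \mbox{ for } i>k.
\end{equation}
With $x_i=0$ for $i\le k$ and $x_i=1$ for $i>k$, the traces in (\ref{bc}) are $u_i^{out}(t)=u_i(x_i,t)$ and $u_i^{in}(t)=u_i(1-x_i,t)$.

In place of strict hyperbolicity we assume the following. There is $\kappa>0$ such that, for each $T$ and some $C=C(T)$,
\begin{equation}\label{W}
\int_{\gamma\cap\{|\la_i-\la_j|\le\delta\}}|a_{ij}|\,dt\le C\delta^\kappa,\qquad 0<\delta\le1,
\end{equation}
whenever $\la_i\not\equiv\la_j$ and $\gamma$ is an arc of an $i$-th characteristic in $\Pi_0^T$. Nothing is required of pairs with $\la_i\equiv\la_j$. For any other pair, (\ref{W}) holds in each of the following cases:
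\begin{itemize}
\item[--] $\la_i\ne\la_j$ everywhere;
\item[--] $a_{ij}=\beta_{ij}(\la_i-\la_j)$ with locally bounded $\beta_{ij}$ (the Levi condition of \cite{Km2,KL1});
\item[--] $a_{ij}$ is arbitrary and $\sum_{l=0}^N|(\d_t+\la_i\d_x)^l(\la_i-\la_j)|>0$ everywhere, for some $N\ge1$.
\end{itemize}
In the last case $\kappa=1/N$, because $|\phi^{(l)}|\ge c>0$ on an interval implies that $\{|\phi|\le\delta\}$ has measure $O(\delta^{1/l})$. In particular, (\ref{W}) is automatic if the speeds are real analytic functions of $x\in[0,1]$ alone.

\begin{defn}\rm
A solution $u$ in $\Pi_s$ is {\it smoothing} if for every $m\in\N$ there is $T$ with $u\in C^m(\Pi_T)$. It is {\it stably smoothing} if for all $m\in\N$ and $s'\ge s$ there is $T$ such that every solution starting at time $s'$ sufficiently close to $u(\cdot,s')$, in the supremum norm, belongs to $C^m(\Pi_T)$.
\end{defn}

The first notion is taken from \cite{Km}. Our main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:crit}) characterizes smoothing by the finite time extinction of one linear problem, the principal linearization. It allows all initial times, which is no restriction for autonomous or time-periodic data. For a single initial time and general time dependence, the principal linearization does not contain enough information. Theorem~\ref{thm:fixed} gives the exact criterion in that situation for strictly hyperbolic systems, which is the setting of \cite{Km}.

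The main theorem of \cite{Km} has a sufficient condition $(\iota)$: chains of reflected characteristics issuing from any line $t={\rm const}$ have bounded height. It also has a weaker condition $(\iota\iota)$, stated to be necessary, which concerns only chains that start in the domain of influence of the initial data. Neither takes account of cancellation between chains, and for this reason $(\iota\iota)$ is not necessary in general (Section~\ref{sec:cancel}). Later work allowed multiple characteristics under the Levi condition \cite{Km2}. For linear boundary conditions with constant coefficients and under the Levi condition, Kmit and Lyul'ko \cite{KL1} proved that extinction of the decoupled problem is sufficient for smoothing from $L^2$ to $C^1$. Extinction of decoupled problems is studied in \cite{KL2,Km3}, and regularity of time-periodic solutions in \cite{KR}. To our knowledge, an exact smoothing criterion was available only for autonomous linear strictly hyperbolic problems \cite{Elt,LavLyu}.

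As in \cite{Km}, we use the fact that integration across a family of characteristics improves regularity. For Cauchy problems, crossings of finite order were exploited in \cite{KamRu}. The main new difficulty is that extinction is a property of a linearization, whereas the solution cannot be differentiated and has no prescribed modulus of continuity. We observe that extinction makes the values of the solution critical values of certain smooth functions of finitely many variables. Yomdin's quantitative Sard theorem then gives a Hölder exponent. After that, an elementary form of paralinearization \cite{Bony} raises the exponent step by step.

Two limitations should be stated. We do not treat $L^2$ or distributional initial data. Also, if $h$ is smooth but not analytic in $z$, our necessary conditions assume that the smoothing time is locally uniform in $\vphi$. Section~\ref{sec:sharp} shows that they are false without this assumption, and that (\ref{W}) cannot be omitted.

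\section{The smoothing criterion}\label{sec:crit}

A {\it solution} is a continuous function satisfying (\ref{init}) and (\ref{bc}) such that each $u_i$ has the derivative $(g-Au)_i$ along the $i$-th characteristics. Its initial function lies in the complete metric space
$$
\M_s=\{\vphi\in C[0,1]^n:\ \vphi^{in}=h(s,\vphi^{out})\}.
$$
We assume throughout that every $\vphi\in\M_s$, $s\ge0$, gives a solution in all of $\Pi_s$. This is true if $\nabla_zh$ is bounded on each set $[0,T]\times\R^n$, and also under the weaker growth condition of \cite[Thm~3.1]{ijdsde}. We call $h$ {\it analytic in $z$} if, near each point, it extends to a smooth function of real $t$ and complex $z$ that is holomorphic in $z$. Linear boundary conditions with smooth coefficients have this property. By $\|\cdot\|$ we denote the supremum norm.

Let $A^0$ be obtained from $A$ by keeping the entries $a_{ij}$ with $\la_i\equiv\la_j$ and replacing the others by zero. In the strictly hyperbolic case this is the diagonal of $A$. The {\it principal linearization along a solution $u$} is the problem
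\begin{equation}\label{lin}
(\d_t+\Lambda\d_x+A^0)w=0,\qquad w^{in}(t)=H(t)w^{out}(t),\qquad H(t)=\nabla_zh(t,v(t)).
\end{equation}

\begin{defn}\rm
A solution $u$ has {\it property $E(s,T)$}, where $T>s$, if every continuous solution of (\ref{lin}) in $\Pi_s$ vanishes in $\Pi_T$.
\end{defn}

For a solution $u$ in $\Pi_s$ we introduce the following condition.

\medskip
(E) For every $s'\ge s$ there is $T$ such that $u$ has property $E(s',T)$.
\medskip

\begin{theorem}\label{thm:main}
Assume (\ref{sign}) and (\ref{W}).
\begin{itemize}
\item {\rm Sufficiency.} A solution with property $E(s,T)$ is locally Hölder continuous in $\Pi_T$. A solution satisfying {\rm(E)} is smoothing.
\item {\rm Necessity.} Let $\U\subset\M_s$ be open and $T>s$. Suppose that $u(\cdot,T)$ is Hölder continuous for each $\vphi\in\U$, with an exponent that may depend on $\vphi$. Then all these solutions have property $E(s,T)$.
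\end{itemize}
\end{theorem}

\begin{remark}\rm
On an open set of data, the time of the first gain of regularity is thus exactly the extinction time. Condition $(\iota)$ of \cite{Km} implies (E): it makes each term of the sums (\ref{K}) below vanish for large $t$, while (E) asks only that the sums vanish.
\end{remark}

\begin{corollary}\label{cor:crit}
Assume (\ref{sign}) and (\ref{W}).
\begin{enumerate}
\item A solution $u$ in $\Pi_s$ is stably smoothing if and only if for every $s'\ge s$ there is $T$ such that all solutions starting at time $s'$ near $u(\cdot,s')$ have property $E(s',T)$.
\item Let $h$ be analytic in $z$. If all solutions starting at time $s$ are smoothing, then they have property $E(s,T)$ with a common $T$. Consequently, all solutions from all initial times are smoothing if and only if all of them satisfy {\rm(E)}. The smoothing times can then be chosen independent of $\vphi$.
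\end{enumerate}
\end{corollary}

If the data are autonomous or periodic in $t$, translation in time shows that smoothing of all solutions from time $0$ implies the same from every initial time.

\paragraph{Reduction to $A^0=0$.}
Group together the indices with identical speeds. Extend the coefficients smoothly to $x\in\R$, with compact support in $x$, and solve $(\d_t+\Lambda\d_x+A^0)M=0$, $M(x,0)=I$. The matrix $M$ is smooth, invertible, and block diagonal, so it commutes with $\Lambda$. The substitution $u=M\tilde u$ replaces $A$ by $M^{-1}(A-A^0)M$, whose diagonal blocks vanish. It preserves (\ref{W}), the form of (\ref{bc}), analyticity in $z$, and the properties $E(s,T)$. In the rest of this section we therefore assume that $A^0=0$.

\paragraph{A finite representation of solutions.}
For $P\in\Pi_s$, let $P_i$ be the point at which the backward $i$-th characteristic from $P$ reaches the line $t=s$ or the side $x=1-x_i$. The map $P\mapsto P_i$ is Lipschitz on each $\Pi_s^T$. Integrating along characteristics, we get
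\begin{equation}\label{int}
u_i(P)=u_i(P_i)+f_i(P),\qquad f_i(P)=\int_{P_i}^P(g-Au)_i\,dt.
\end{equation}
We build a tree with root $(P,i)$ as follows. A node $(Q,j)$ with $Q_j=(\xi,s)$ is a {\it leaf}, with {\it location} $(j,\xi)$; here $u_j(Q_j)=\vphi_j(\xi)$. Otherwise $Q_j$ is a lateral point with ordinate $\tau>s$, and $u_j(Q_j)=h_j(\tau,v(\tau))$. Then the node has the $n$ children $((x_l,\tau),l)$, $l\le n$.

In $\Pi_s^T$ the time needed to cross the strip is bounded below. Hence the trees have bounded depth and finitely many shapes. Applying (\ref{int}) at each node gives (cf.\ \cite{Km,Km3})
\begin{equation}\label{F}
u_i(P)=F(q(P),y(P)).
\end{equation}
Here $q(P)$ lists the times $\tau$ and the values $f_j(Q)$ at the nodes, and $y(P)$ lists the values $\vphi_j(\xi)$, one for each leaf. The function $F$ is a composition of sums and of the $h_j$. It is smooth and depends only on $i$ and the shape of the tree. Among points whose trees have the same shape, the nodes and the times $\tau$ are Lipschitz functions of $P$.

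Call $P=(x,t)$ {\it regular} if $t>s$ and no leaf of the $n$ trees rooted at $P$ has $\xi\in\{0,1\}$. Near a regular point the shapes are constant and the locations move continuously. For a fixed $\xi$, the points of $\Pi_s^T$ that have a leaf with abscissa $\xi$ lie on finitely many characteristics. Each horizontal or vertical segment contains only finitely many of them. In particular, regular points are dense on every such segment above $t=s$.

By the chain rule, the derivative $\d_{y_\ell}F(q(P),y(P))$ is the product of the entries of $H$ along the branch ending in the leaf $\ell$. So the solutions of (\ref{lin}) are given by
\begin{equation}\label{K}
w_i(P)=\sum_{j,\xi}K_{ij}(P,\xi)\,w_j(\xi,s),\qquad
K_{ij}(P,\xi)=\sum_{\ell\ {\rm at}\ (j,\xi)}\d_{y_\ell}F(q(P),y(P)).
\end{equation}
Any continuous function vanishing at $0$ and $1$ is an admissible initial function for (\ref{lin}). Together with the density of regular points, this shows that
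\begin{equation}\label{EK}
E(s,T)\iff K_{ij}(P,\xi)=0\ \mbox{ for all } i,j,\xi \mbox{ and all regular } P\in\Pi_T.
\end{equation}
It is enough to check this on the line $t=T$, since $w(\cdot,T)=0$ implies $w=0$ in $\Pi_T$.

We write $(Dd)_i(P)=\int_{P_i}^P(Ad)_i\,dt$.

\begin{lemma}\label{lem:dep}
The solution is unique, and the map $\M_s\ni\vphi\mapsto u\in C(\Pi_s^T)^n$ is locally Lipschitz. If $h$ is analytic in $z$, then any two points of $\M_s$ are joined by a continuous path along which this map is real analytic.
\end{lemma}

\begin{proof}
Insert (\ref{init}) and (\ref{bc}) into (\ref{int}), and view the result as an equation $u={\cal N}(\vphi,u)$ in the Banach space of bounded Borel functions on $\Pi_s^T$. The map $\cal N$ is $C^1$, and it is analytic if $h$ is analytic in $z$. Its derivative in $u$ is $S-D$, where $S$ comes from the boundary term. The operator $S$ is nilpotent because the trees have bounded depth, and
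$$
\|(I-S)^{-1}Dd\|_{\Pi_s^t}\le C\int_s^t\|d\|_{\Pi_s^\tau}\,d\tau .
$$
Hence $I-S+D$ is invertible by a Neumann series. The same argument, with $H$ replaced by a mean value of $\nabla_zh$, shows that bounded solutions are unique. The implicit function theorem now gives the Lipschitz and the analytic dependence on $\vphi$. Finally, the formula $\vphi_i(x)=\eta_i(x)+|x-x_i|\,h_i(s,\eta^{out})$ parametrizes $\M_s$ by the linear space $\{\eta:\eta^{in}=0\}$. The required paths are the images of straight lines.
\end{proof}

From now on, $\eps=\kappa/(\kappa+2)$.

\begin{lemma}\label{lem:trans}
Let $d$ and $b$ be continuous in $\Pi_s^T$, and let each $d_j$ have the derivative $b_j$ along the $j$-th characteristics. Then
$\|Dd\|_{C^{0,\eps}(\Pi_s^T)}\le C(\|d\|+\|b\|)$.
\end{lemma}

\begin{proof}
Let $\|d\|+\|b\|\le1$. Approximating $b_j$ and the entry values of $d_j$ uniformly by smooth functions, we may assume that $d_j$ is Lipschitz. Fix $i,j$ with $\mu=\la_i-\la_j\not\equiv0$. It suffices to compare the values of $\int_{P_i}^Pa_{ij}d_j\,dt$ at the ends $P,P'$ of a horizontal or vertical segment of length $\rho\le1$.

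Take a smooth $\chi:\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ near $0$. Write
$$
a_{ij}=a_{ij}\chi(\mu/\delta)+\beta\mu,\qquad
\beta=a_{ij}\,\frac{1-\chi(\mu/\delta)}{\mu},\qquad \|\beta\|_{C^1}\le C\delta^{-2}.
$$
By (\ref{W}), the first summand contributes $O(\delta^\kappa)$. The second contributes the integral of the form $\alpha=\beta d_j\,(dx-\la_j\,dt)$, whose exterior derivative is
$$
-\big[\beta b_j+(\d_t\beta+\d_x(\la_j\beta))d_j\big]\,dx\wedge dt=O(\delta^{-2}).
$$
The backward $i$-th characteristics from the segment fill a region of area $O(\rho)$. Its boundary consists of the arcs $P_iP$ and $P_i'P'$ and of two pieces of length $O(\rho)$. By Green's formula, the integrals of $\alpha$ over the two arcs differ by $O(\rho\delta^{-2})$. Choose $\delta=\rho^{1/(\kappa+2)}$.
\end{proof}

Applied to $d=u$, the lemma shows that $f\in C^{0,\eps}(\Pi_s^T)$, with a bound depending only on $\|u\|$ and the data. Therefore
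\begin{equation}\label{q}
|q(P)-q(P')|\le C|P-P'|^\eps\quad\mbox{if the two trees have the same shape.}
\end{equation}

We will use the scalar case of Yomdin's quantitative Sard theorem.

\begin{theorem}[{\cite{Yom}; see also \cite[Ch.~9]{YC}}]\label{thm:Y}
Let $B\subset\R^N$ be a closed ball, $R\ge2$, and $\|G\|_{C^R(B)}\le L$. For $0<\gamma\le1$, the set $\{G(y):y\in B,\ |\nabla G(y)|\le\gamma\}$ can be covered by $C\gamma^{-N/R}$ intervals of length $\gamma$, where $C=C(N,R,B,L)$.
\end{theorem}

\begin{lemma}\label{lem:holder}
If $u$ has property $E(s,T)$, then $u\in C^{0,\eps/2}(\Pi_T^{T'})$ for every $T'>T$.
\end{lemma}

\begin{proof}
Fix $i$ and a horizontal or vertical segment $\Sigma\subset\Pi_T^{T'}$ of small length $\rho$. Sort the regular points $P\in\Sigma$ into classes, according to the shape of the tree of $(P,i)$ and to which of its leaves have the same location. The number of classes is bounded independently of $\Sigma$.

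For a given class, let $\tilde F$ be the function $F$ with the variables of equally located leaves identified. Let $\tilde y(P)\in\R^N$ be the corresponding list of values of $\vphi$; it lies in a fixed ball. By (\ref{F}) and (\ref{EK}), throughout the class
$$
u_i(P)=\tilde F(q(P),\tilde y(P)),\qquad \nabla_y\tilde F(q(P),\tilde y(P))=0 .
$$
Fix a point $P^0$ of the class and put $G=\tilde F(q(P^0),\cdot)$. By (\ref{q}), there is $C$ such that, with $\gamma=C\rho^\eps$,
$$
|u_i(P)-G(\tilde y(P))|\le\gamma,\qquad|\nabla G(\tilde y(P))|\le\gamma
$$
for all $P$ in the class. The derivatives of $G$ are bounded independently of $\Sigma$ and $P^0$. Theorem~\ref{thm:Y} with $R=2N$ shows that the values of $u_i$ on the class are covered by $O(\gamma^{-1/2})$ intervals of length $3\gamma$.

Only finitely many points of $\Sigma$ are not regular, so $u_i(\Sigma)$ has measure $O(\rho^{\eps/2})$. Since $u_i$ is continuous, $u_i(\Sigma)$ is an interval. Its length is therefore $O(\rho^{\eps/2})$.
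\end{proof}

\paragraph{Higher regularity.}
A family $(U^\sigma)_{0<\sigma\le1}$ of smooth functions on a rectangle or an interval is {\it tame} if $\|U^\sigma\|_{C^R}\le C_R\sigma^{-R}$ for every $R\ge0$. Tameness is preserved by sums, by products, and by composition on either side with fixed smooth maps. For $r\ge0$ we write $u\in\HH^r(\Pi_s)$ if on each $\Pi_s^T$ there is a tame family with $\|u-U^\sigma\|\le C\sigma^r$. We need two facts.

First, extend a function $\phi\in C^{0,\alpha}$, $0<\alpha<1$, to the plane and mollify it at scale $\sigma$. The result $\phi_\sigma$ satisfies
\begin{equation}\label{moll}
\|\phi-\phi_\sigma\|\le C\sigma^\alpha\|\phi\|_{C^{0,\alpha}},\qquad
\|\phi_\sigma\|_{C^R}\le C_R\sigma^{-R}\|\phi\|_{C^{0,\alpha}}.
\end{equation}
In particular, $C^{0,\alpha}\subset\HH^\alpha$. Second, $\HH^r\subset C^m$ for $r>m$. Indeed, interpolation between $C^0$ and $C^R$ gives
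$\|U^\sigma-U^{\sigma/2}\|_{C^m}\le C\sigma^{r(1-m/R)-m}$,
and for large $R$ these bounds are summable over $\sigma=2^{-l}$.

In the next two lemmas we suppose that every characteristic leaves the strip in finite time. Given $s_0\ge s$, we can then choose $s_2>s_1>s_0$, depending only on $\Lambda$ and $s_0$, with the following property. For $l=1,2$ and $P\in\Pi_{s_l}$, all the points $P_i$ are lateral, with ordinates $t_i(P)>s_{l-1}$. The functions $t_i$ are smooth in $\Pi_{s_1}$.

\begin{lemma}\label{lem:f}
If $r\ge0$ and $u\in\HH^r(\Pi_{s_0})$, then $f\in\HH^{r+\eps}(\Pi_{s_2})$.
\end{lemma}

\begin{proof}
Let $U^\sigma$ be a tame family approximating $u$ in $\Pi_{s_0}^{T'}$. In $\Pi_{s_1}^{T'}$ put
$$
V_i^\sigma(P)=U_i^\sigma(P_i)+\int_{P_i}^P(g-AU^\sigma)_i\,dt .
$$
Taking $x$ as the variable of integration, we see that this family is tame. The difference $u-V^\sigma$ and its derivatives along the respective characteristics are $O(\sigma^r)$. In $\Pi_{s_2}^{T'}$ we have
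$$
f_i(P)=\int_{P_i}^P(g-AV^\sigma)_i\,dt-\big(D(u-V^\sigma)\big)_i(P).
$$
The first term is tame. By Lemma~\ref{lem:trans}, applied in $\Pi_{s_1}^{T'}$, the second has $C^{0,\eps}$-norm $O(\sigma^r)$. By (\ref{moll}), it is within $O(\sigma^{r+\eps})$ of a tame family.
\end{proof}

\begin{lemma}\label{lem:boot}
Let $r\ge\eps/2$, $u\in\HH^r(\Pi_{s_0})$, and $s_3=s_2+1$. If $u$ has property $E(s_3,T)$, then $u\in\HH^{r+\eps/2}(\Pi_T)$.
\end{lemma}

\begin{proof}
Fix $T'>T$ and put $p=u^{in}$. By the hypothesis and Lemma~\ref{lem:f}, there are tame families with
$$
p-p^\sigma=O(\sigma^r)\ \mbox{ on } [s_1,T'],\qquad
f-f^\sigma=O(\sigma^{r+\eps})\ \mbox{ on } \Pi_{s_2}^{T'}.
$$
Let $\chi(t)$ be smooth, equal to $1$ for $t\le s_2+\frac12$ and to $0$ for $t\ge s_3$. Define $\tilde p$ on $[s_1,T']$ and $U$ on $\Pi_{s_2}^{T'}$, both depending on $\sigma$, by
$$
U_i(P)=\tilde p_i(t_i(P))+f_i^\sigma(P),\qquad
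\tilde p=\chi p^\sigma+(1-\chi)\,h(t,U^{out}).
$$
The value $U^{out}(t)$ involves $\tilde p$ only at times not exceeding $t-c$, with a fixed $c>0$. So these equations are solved in a fixed number of steps. Induction over the steps shows that $\tilde p$ and $U$ are tame, and that $p-\tilde p$ and $u-U$ are $O(\sigma^r)$.

Put $e_i(P)=(p-\tilde p)_i(t_i(P))$. Then $e_i$ is constant along the $i$-th characteristics, and $u-U=e+O(\sigma^{r+\eps})$. For $t\ge s_3$, Taylor's formula gives
$$
e^{in}=h(t,v)-h(t,U^{out})=H(t)e^{out}+O(\sigma^{r+\eps}+\sigma^{2r}).
$$
Applying this at each node of the tree built for the initial time $s_3$, we get
$$
e_i(P)=\sum_{j,\xi}K_{ij}(P,\xi)\,e_j(\xi,s_3)+O(\sigma^{r+\eps/2}).
$$
By (\ref{EK}), the sum vanishes at regular points of $\Pi_T^{T'}$. By continuity, $u-U=O(\sigma^{r+\eps/2})$ in all of $\Pi_T^{T'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
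{\it Sufficiency.} The first assertion is Lemma~\ref{lem:holder}. Assume (E). Then every characteristic leaves the strip. Otherwise (\ref{lin}) would have a solution, starting at some $s'\ge s$, with a component equal to a nonzero constant along an unbounded characteristic. By Lemma~\ref{lem:holder}, $u\in\HH^{\eps/2}(\Pi_{T_1})$ for some $T_1$. Repeated use of Lemma~\ref{lem:boot} gives times $T_l$ with $u\in\HH^{l\eps/2}(\Pi_{T_l})$. Thus $u\in C^m(\Pi_{T_l})$ for $l>2m/\eps$.

{\it Necessity.} By Lemma~\ref{lem:dep}, the sets
$$
\U_l=\{\vphi\in\U:\ |u(x,T)-u(x',T)|\le l|x-x'|^{1/l}\ \mbox{ for all } x,x'\},\qquad l\in\N,
$$
are closed in $\U$. They cover $\U$, so by Baire's theorem the union of their interiors is dense. The coefficients $K_{ij}(P,\xi)$ depend continuously on $\vphi$. It therefore suffices to show that they vanish when $\vphi$ is interior to some $\U_l$ and $P=(x,T)$ is regular.

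Fix $i$ and the location $(j,\xi)$ of a leaf of $(P,i)$. Let $\theta>0$ be small. Let $P'=(x',T)$ tend to $P$ through points having no leaf with abscissa $\xi$. For each $P'$, choose a continuous $\psi:[0,1]\to[0,1]$ with $\psi(\xi)=1$ that vanishes at $0$, at $1$, and at all other leaf abscissas of the trees of $(P,i)$ and $(P',i)$. Add $\theta\psi$ to $\vphi_j$, and mark the new solution and its lists by an asterisk. The new initial function lies in $\U_l$, and
$$
y^*(P)=y(P)+\theta{\bf 1},\qquad y^*(P')=y(P')\to y(P),
$$
where ${\bf 1}$ is the indicator vector of the leaves located at $(j,\xi)$. Uniformly in $\psi$, Lemma~\ref{lem:dep} gives $q^*(P)-q(P)=O(\theta)$, and (\ref{q}) gives $q^*(P')-q^*(P)\to0$. Hence, as $P'\to P$,
\begin{align*}
u_i^*(P)-u_i^*(P')&=F(q^*(P),y(P)+\theta{\bf 1})-F(q^*(P),y(P))+o(1)\\
&=\theta K_{ij}(P,\xi)+O(\theta^2)+o(1).
\end{align*}
The left-hand side is at most $l|x-x'|^{1/l}$ in absolute value. Letting first $P'\to P$ and then $\theta\to0$, we obtain $K_{ij}(P,\xi)=0$.
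\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:crit}]
{\bf 1.} The ``only if'' part is the necessity in Theorem~\ref{thm:main}. Conversely, the time $T_l$ in the proof of sufficiency depends only on $\Lambda$ and on $l$ successive extinction times. By the hypothesis and Lemma~\ref{lem:dep}, these can be chosen the same for all nearby solutions.

{\bf 2.} The space $\M_s$ is the union, over integers $T>s$ and $L$, of the closed sets on which $u(\cdot,T)$ has Lipschitz constant at most $L$. One of these sets has an interior point. Near this point the coefficients in (\ref{EK}) vanish by Theorem~\ref{thm:main}. They are analytic along the paths of Lemma~\ref{lem:dep}, so they vanish on all of $\M_s$. The remaining assertions follow from the sufficiency, as in part 1.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Classical boundary conditions and reflection at one side}

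For these boundary conditions even (\ref{W}) is unnecessary. The next theorem removes the Levi condition from the result of \cite[Section~2.1]{Km2}.

\begin{theorem}\label{thm:class}
Assume (\ref{sign}) and $|\la_i|\ge\la_0>0$ for all $i$. Let $h_i$ be independent of $z$ for $i\le k$, and independent of $z_{k+1},\dots,z_n$ for $i>k$. Then every solution is smoothing.
\end{theorem}

\begin{proof}
Let $A^\times$ be the part of $A$ that couples speeds of opposite signs, and put $f_i^\times(P)=\int_{P_i}^P(g-A^\times u)_i\,dt$. The matrix $A^\times$ satisfies (\ref{W}) with $\kappa=1$. Suppose that $u\in\HH^r(\Pi_{s_0})$, which is trivially true for $r=0$. The proof of Lemma~\ref{lem:f} uses (\ref{W}) only for the matrix in the outer integral, so $f^\times\in\HH^{r+\eps}(\Pi_{s_2})$.

Write the $i$-th characteristic through $(x,t)$ as $\tau=\omega_i(\xi;x,t)$. The vector $u^-=(u_1,\dots,u_k)$ satisfies $u^-=\Phi+Ju^-$, where $\Phi_i=h_i(t_i(P))+f_i^\times(P)$ and
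$$
(Ju^-)_i(x,t)=\int_x^1\sum_{j\le k}\frac{a_{ij}u_j}{\la_i}(\xi,\omega_i(\xi;x,t))\,d\xi .
$$
The trapezoid $\Omega=\{0\le x\le1,\ s_2+(1-x)/\la_0\le t\le T'\}$ contains the backward characteristics of its points for all $i\le k$. Give $C^R(\Omega)$ the equivalent norm
$$
\max_{|\alpha|\le R}\eta^{|\alpha|}\sup_\Omega e^{-L(1-x)}|\d^\alpha U|,\qquad 0<\eta\le1\le L.
$$
A derivative $\d^\alpha JU$ consists of integrals of derivatives of $U$ of order at most $|\alpha|$, and of values at $(x,t)$ of derivatives of lower order. Hence $J$ has norm at most $C_R(\eta+1/L)$, which is less than $1$ for suitable $\eta$ and $L$. So $(I-J)^{-1}$ is bounded on every $C^R(\Omega)$ and preserves tameness. It follows that $u^-\in\HH^{r+\eps}(\Pi_{s_2+1/\la_0})$.

The boundary values $h_i(t,v(t))$, $i>k$, now have the same regularity. The mirror image of this argument applies to $(u_{k+1},\dots,u_n)$ and gives $u\in\HH^{r+\eps}(\Pi_{s_2+2/\la_0})$. Iteration completes the proof.
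\end{proof}

\subsection{Autonomous linear boundary conditions}

Let $\Lambda$ and $A$ be independent of $t$, and let $h=Hz+h^0(t)$ with a constant matrix $H$. Put $\tau_i=\int_0^1dx/|\la_i|$. Let $\Gamma$ be the block diagonal matrix such that $W^{out}=\Gamma W^{in}$ for the solutions of $\Lambda W'+A^0W=0$. The following statement extends the criterion of \cite{Elt,LavLyu} to multiple and crossing characteristics.

\begin{corollary}
Let the speeds be real analytic on $[0,1]$ and satisfy (\ref{sign}), and let $A$ be any smooth matrix. All solutions starting at time $0$ are smoothing if and only if
$$
\Delta(\zeta):=\det\big(I-\diag(e^{-\zeta\tau_1},\dots,e^{-\zeta\tau_n})\,\Gamma H\big)\equiv1 .
$$
\end{corollary}

\begin{proof}
Condition (\ref{W}) holds, and (\ref{lin}) is autonomous and independent of $u$. By Theorem~\ref{thm:main} and Corollary~\ref{cor:crit}, it remains to show that extinction is equivalent to $\Delta\equiv1$. For diagonal $A^0$ this is known \cite{KL2}.

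For large $t$ we have $w_i^{out}(t)=(\Gamma Hw^{out})_i(t-\tau_i)$. This is a linear system whose coefficients are commuting shifts. If $\Delta\equiv1$, its determinant is the identity operator, and Cramer's rule gives $w^{out}(t)=0$ after a fixed time. If $\Delta\not\equiv1$, then $\Delta$ has a zero $\zeta$. Indeed, otherwise Hadamard's theorem would give $\Delta=e^{a+b\zeta}$, while $\Delta\to1$ as $\zeta\to+\infty$. The zero yields a solution $e^{\zeta t}W(x)$ of (\ref{lin}) whose real or imaginary part does not die out.
\end{proof}

\subsection{Reflections that cancel}\label{sec:cancel}

Let $n=2$, $\la_1=-1$, $\la_2=1$, and $a_{11}=a_{22}=0$, with arbitrary $a_{12}$, $a_{21}$, and $g$. Impose the conditions
$$
u_1(1,t)=u_2(0,t)=\phi\big(t,\,u_2(1,t)-u_1(0,t)\big),
$$
where $\phi$ is smooth and $\d_z\phi$ is bounded. In (\ref{lin}) we have $w_1^{in}=w_2^{in}$. For $t\ge s+1$ this gives $w_1^{out}=w_2^{out}$, and hence $w^{in}=0$. So every solution has property $E(s,s+2)$ for all $s$ and is smoothing.

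The case $\phi(t,z)=z$, $A=0$, $g=0$ appears in \cite{KL2} as an example of non-robust extinction. There every solution starting at time $0$ vanishes for $t\ge2$, although every characteristic is reflected and all chains of reflections can be continued forever. Thus the necessity of $(\iota\iota)$, as stated in the arXiv version of \cite{Km}, requires an extra hypothesis that excludes cancellation.

\subsection{The hypotheses cannot be omitted}\label{sec:sharp}

\paragraph{Condition (\ref{W}).}
It is shown in \cite{KL1} that a coupling between identical speeds can destroy smoothing; we have put such couplings into $A^0$. A contact of infinite order at a single point can destroy it too. Let $\mu(x)=e^{-1/x}$ and $\la=1/(1+\mu)$, and consider
$$
(\d_t+\d_x)u_1=0,\quad(\d_t+\la\d_x)u_2=\la u_1,\quad u_1(0,t)=u_2(1,t),\quad u_2(0,t)=0 .
$$
Here $A^0=0$ and (E) holds. Put $\tau(x)=1+\int_x^1\mu$ and $\tau_*=\tau(0)<2$. Take a continuous function $p_0$ on $[-\tau_*,0]$ supported in $[-\frac12,-\frac14]$, and extend it by
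$$
p(t)=\int_0^1p(t-\tau(x))\,dx,\qquad t\ge0 .
$$
This gives a solution with $u_1=p(t-x)$. Suppose that all these solutions are smoothing. By Baire's theorem and linearity, there are $N\ge1$ and $C$ such that $p$ has Lipschitz constant at most $C\|p_0\|$ on $[N,N+3]$.

Choose $l$ with $t_*=l\tau_*-\frac13\in[N,N+3]$. For small $\rho$, take $0\le p_0\le1$ with $p_0=1$ on $[-\frac13-\rho,-\frac13+\rho]$ and $\int p_0\le4\rho$. Then $p\ge0$ and $\int_N^{N+3}p=O(\rho)$, so the Lipschitz bound gives $p(t_*)=O(\rho^{1/2})$. On the other hand, $\tau_*-\tau(x)\le\rho/l$ for $x\le1/\log(l/\rho)$. Iterating the equation $l$ times, we get $p(t_*)\ge(\log(l/\rho))^{-l}$. This is a contradiction as $\rho\to0$.

\paragraph{Analyticity.}
Let $\phi(z)=z^2/(1+z^2)$, and let $\chi$ be smooth, supported in $[-1,1]$, with $\chi(0)=1$. Consider the strictly hyperbolic problem
\begin{gather*}
(\d_t-\d_x)u_1=u_2,\qquad(\d_t+\d_x)u_2=0,\qquad(\d_t+2\d_x)u_3=0,\\
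u_1(1,t)=0,\qquad u_2(0,t)=\phi(v_1)+\phi(v_3),\qquad u_3(0,t)=\chi\big(e^{e^t}v_1\big)\sin v_3 .
\end{gather*}
Along the zero solution, (\ref{lin}) contains the periodic condition $w_3(0,t)=w_3(1,t)$. So no property $E(s,T)$ holds. Nevertheless, every solution from every initial time is smoothing.

Indeed, for $t\ge s+2$ we have $v_1(t)=\frac12\int_{t-2}^t(\phi(v_1)+\phi(v_3))\,d\tau$. Suppose that $v_3(t_0)\ne0$ for some $t_0\ge s+2$. Then $v_1>0$ on $[t_0,t_0+2]$. Let $\mu_N$ be the minimum of $\min(v_1,1)$ on $[t_0+N+1,t_0+N+2]$. Then $\mu_0>0$ and $\mu_{N+1}\ge\mu_N^2/4$, so $\mu_N\ge\exp(-C2^N)$. Hence $e^{e^t}v_1(t)>1$ and $u_3(0,t)=0$ for large $t$. In all cases, therefore, $u_3$ eventually vanishes. After that, Theorem~\ref{thm:class} applies to $(u_1,u_2)$.

\section{A fixed initial time}\label{sec:fixed}

We now fix $s$ and assume that $\la_i\ne\la_j$ everywhere for $i\ne j$. A singularity that has been weakened by the lower order terms can later be trapped by the boundary conditions. The following example shows that this can happen at any order. Given $m\ge1$, consider in $\Pi_0$ the problem
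\begin{gather*}
(\d_t-\d_x)u_1=au_2,\qquad(\d_t+\d_x)u_2=0,\\
u_1(1,t)=0,\qquad u_2(0,t)=\alpha(t)u_1(0,t)+\beta(t)u_2(1,t).
\end{gather*}
Let $\alpha=1$ for $t\le2m$ and $\alpha=0$ for $t\ge2m+\frac14$. Let $\beta=0$ for $t\le2m+\frac14$ and $\beta=1$ for $t\ge2m+\frac12$. Writing $u_2=p(t-x)$, we have
$$
p(t)=\frac{a\alpha(t)}2\int_{t-2}^tp\,d\tau+\beta(t)p(t-1),\qquad t\ge1 .
$$
If $a=0$, all solutions eventually vanish. If $a=1$, induction gives $p\in C^l(2l-1,\infty)$ for $l\le m$, so all solutions become $C^m$. However, $2p'(t)=p(t)-p(t-2)$ on $(1,2m)$. If $\vphi_2$ is not differentiable at $\frac18$, then $p^{(l)}$ is not differentiable at $2l-\frac18$ for $l\le m$. The relation $p(t)=p(t-1)$ repeats the last of these singularities forever. Thus the two problems have the same principal linearization, but only the first is smoothing. An exact criterion has to involve derivatives of all orders.

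We use a classical fact (see, e.g., \cite{LiYu}): if $\vphi\in C^m$, $m\le\infty$, satisfies the compatibility conditions up to order $m$, then the solution is of class $C^m$. No later loss of regularity occurs, because the derivatives solve linear problems. In particular, $u\in C^m(\Pi_T^{T+1})$ implies $u\in C^m(\Pi_T)$.

Let $\M_s^\infty$ consist of the smooth $\vphi$ that satisfy all compatibility conditions. This set is dense in $\M_s$. Indeed, the $l$-th condition determines $\vphi_i^{(l)}(1-x_i)$ from the values $\vphi_j^{(l)}(x_j)$ and from lower derivatives. By Borel's lemma, these values can be achieved by a change that is arbitrarily small in the supremum norm.

The criterion is built from the following higher order Riemann invariants. Their construction is the adjoint form of Lax's recursion \cite{Lax}.

\begin{lemma}\label{lem:inv}
Let $i\le n$, $m\ge1$, and $Y_i=\d_x+\la_i^{-1}\d_t$. There are smooth row vectors $c_0,\dots,c_m,\beta$ and a smooth function $\beta_0$ such that every smooth solution of (\ref{sys}) satisfies
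\begin{equation}\label{inv}
Y_i\sum_{l=0}^mc_l\,\d_t^lu=\beta u+\beta_0 .
\end{equation}
The $i$-th entry of $c_m$ is positive, and its other entries are zero.
\end{lemma}

\begin{proof}
Differentiating $\d_xu=\Lambda^{-1}(g-\d_tu-Au)$ gives
$$
Y_i\,\d_t^ru=(\la_i^{-1}I-\Lambda^{-1})\,\d_t^{r+1}u+\sum_{l\le r}B_{rl}\,\d_t^lu+\d_t^r(\Lambda^{-1}g),
$$
with smooth matrices $B_{rl}$ determined by $\Lambda$ and $A$. We need the coefficients of $\d_t^lu$, $l\ge1$, on the left of (\ref{inv}) to vanish. With $c_{m+1}=0$, this means
$$
c_{l-1}(\la_i^{-1}I-\Lambda^{-1})+Y_ic_l+\sum_{r\ge l}c_rB_{rl}=0,\qquad l=m+1,\dots,1 .
$$
The matrix in parentheses is diagonal, and only its $i$-th diagonal entry vanishes. For $l=m+1$, the equation says that $c_m$ has only an $i$-th entry. For $l\le m$, its $i$-th component is a linear differential equation along the $i$-th characteristics for the $i$-th entry of $c_l$. We solve it as in the construction of $M$ in Section~\ref{sec:crit}. The remaining components then determine the other entries of $c_{l-1}$. For $l=m$ the differential equation is homogeneous, and we take a positive solution. The $i$-th entry of $c_0$ is set to zero.
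\end{proof}

Fix these vectors and integrate (\ref{inv}) from $P_i$ to $P$. This expresses $\d_t^mu_i(P)$ through lower $t$-derivatives at $P$, through $t$-derivatives of order at most $m$ at $P_i$, and through an integral of $u$. If $P_i=(\xi,s)$, we use (\ref{sys}) to express the derivatives at $P_i$ through those of $\vphi$. If $P_i$ is lateral with ordinate $\tau>s$, we differentiate (\ref{bc}) to express them through $v(\tau),\dots,v^{(m)}(\tau)$.

We repeat this for every derivative of positive order that appears. Each step either lowers the order or passes to a child in a tree, so the number of steps is bounded on each $\Pi_s^T$. For $\vphi\in\M_s^\infty$ and regular $P$ we arrive at
\begin{equation}\label{poly}
\d_t^mu_i(P)=\PP_{i,m}[u;P]\Big(\vphi_j^{(l)}(\xi):\ j\le n,\ 1\le l\le m,\ \xi\in\Xi(P)\Big),
\end{equation}
where $\Xi(P)\subset(0,1)$ is the finite set of leaf abscissas of the trees rooted at $P$, and $\PP_{i,m}[u;P]$ is a polynomial.

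The coefficients of this polynomial are finite sums of products of the following quantities: locally bounded functions of $P$ that do not depend on $u$; values of $u$; weighted integrals of $u$ along characteristics; and derivatives of $h$ at points $(\tau,v(\tau))$. No derivative of $u$ occurs in them. They are therefore defined for every continuous solution. By Lemma~\ref{lem:dep} they depend continuously on $\vphi\in\M_s$, uniformly for $P$ in bounded sets. If $h$ is analytic in $z$, they are analytic along the paths of that lemma.

For a solution $u$ we introduce the following condition.

\medskip
(E$_{m,T}$) The polynomials $\PP_{i,l}[u;P]$ are constant for all $i\le n$, $l\le m$, and regular $P\in\Pi_T^{T+1}$.
\medskip

For linear boundary conditions the polynomials have degree at most one, and their linear parts do not depend on $u$ or $g$. Then (E$_{m,T}$) is a condition on $\Lambda$, $A$, and $H$ alone, obtained by finitely many differentiations and quadratures.

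\begin{theorem}\label{thm:fixed}
Assume (\ref{sign}) and strict hyperbolicity.
\begin{enumerate}
\item Let $\U\subset\M_s$ be open, $m\ge1$, and $T>s$. All solutions with $\vphi\in\U$ belong to $C^m(\Pi_T)$ if and only if all of them satisfy {\rm(E$_{m,T}$)}.
\item Let $h$ be analytic in $z$. All solutions starting at time $s$ are smoothing if and only if for every $m$ there is $T$ such that all of them satisfy {\rm(E$_{m,T}$)}.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf 1.} {\it Sufficiency.} Let $\vphi\in\U$, and take $\vphi^\nu\in\U\cap\M_s^\infty$ converging to $\vphi$. At regular points of $\Pi_T^{T+1}$ and for $l\le m$, the derivative $\d_t^lu_i^\nu(P)$ equals the constant term of $\PP_{i,l}[u^\nu;P]$. These terms converge uniformly in $P$. Since regular points are dense and $u^\nu$ is smooth, $\d_t^lu^\nu$ converges uniformly in $\Pi_T^{T+1}$. By (\ref{sys}), so do all derivatives of order at most $m$. Hence $u\in C^m(\Pi_T^{T+1})$, and so $u\in C^m(\Pi_T)$.

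{\it Necessity.} Let $\U_{T,L}$ be the set of $\vphi\in\U$ for which the distributional derivatives $\d_t^lu_i$, $l\le m$, $i\le n$, are bounded by $L$ in the interior of $\Pi_T^{T+1}$. These sets are closed in $\U$, and for $L\in\N$ they cover $\U$. By Baire's theorem and the continuity of the coefficients, it suffices to verify (E$_{m,T}$) for $\vphi\in\M_s^\infty$ interior to some $\U_{T,L}$.

Fix a regular $P\in\Pi_T^{T+1}$ and a vector $Z$ of values for the variables in (\ref{poly}). There are $\eta^\nu\in C_0^\infty(0,1)^n$ with $\|\eta^\nu\|\to0$ such that the derivatives of $\vphi+\eta^\nu$ of orders $1,\dots,m$ on $\Xi(P)$ are given by $Z$. For large $\nu$ these data lie in $\M_s^\infty\cap\U_{T,L}$, so (\ref{poly}) gives $|\PP_{i,l}[u^\nu;P](Z)|\le L$. In the limit, $|\PP_{i,l}[u;P](Z)|\le L$. Since $Z$ is arbitrary, the polynomial is bounded and hence constant.

{\bf 2.} The ``if'' part follows from part 1. Conversely, fix $m$ and take $\U=\M_s$. The closed sets $\U_{T,L}$ with integers $T>s$ and $L$ cover $\M_s$, so one of them has nonempty interior. The preceding argument gives (E$_{m,T}$) in this interior. The coefficients of the nonconstant monomials are analytic along the paths of Lemma~\ref{lem:dep}, so they vanish on all of $\M_s$.
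\end{proof}

\end{document}
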